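\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,eucal}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}
\nc{\Xb}{\overline{X}}
\nc{\CF}{\mathcal F}
\nc{\CK}{\mathcal K}
\nc{\CL}{\mathcal L}
\nc{\CO}{\mathcal O}
\nc{\CP}{\mathcal P}
\nc{\BZ}{\mathbb Z}
\nc{\Gm}{\mathbb G_m}
\nc{\bK}{\mathbf K}
\nc{\upi}{\underline{\pi}}
\nc{\Gr}{\on{Gr}}
\nc{\Bun}{\on{Bun}}
\nc{\Ran}{\on{Ran}}
\nc{\Zar}{\on{Zar}}
\nc{\Maps}{\on{Maps}}
\nc{\Hom}{\on{Hom}}
\nc{\Spec}{\on{Spec}}
\nc{\Res}{\on{Res}}
\nc{\Nm}{\on{Nm}}
\nc{\tr}{\on{tr}}

\begin{document}

\title[Factorizable line bundles by integration]
{Factorizable line bundles \\ by integration of $K_2$-gerbes}
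\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\tableofcontents

\section*{Introduction}

\ssec{The context}

This note gives a short construction, valid in every characteristic, of the functor that is the main result of
Gaitsgory's paper \cite{Ga}.

\sssec{}

Fix an algebraically closed field $k$, a smooth connected curve $X$ and a connected reductive group $G$ over $k$.
A \emph{Brylinski-Deligne datum} \cite{BrDe} is a central extension of $G\times X$ by the Zariski sheaf $\CK_2$.
Equivalently, it is a map
$$\kappa:X\times B_{\Zar}(G)\to B^2_{\Zar}(\bK_2)$$
that is \emph{based}, i.e., trivialized on $X\times \on{pt}$.

\medskip

These data are the usual parameters for metaplectic covers. The parameters of the geometric theory \cite{GL} live
on the affine Grassmannian instead. To pass from the former to the latter, \cite{Ga} attaches to $\kappa$ a
factorizable line bundle on $\Gr_{G,\Ran}$. It assumes that $\on{char}(k)$ does not divide a certain integer $N$: the exponent of
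the quotient of $H^4(BG_{\on{top}},\BZ)$ by the span of the Chern classes of representations.

\sssec{}

The difficulty is the following. An $S$-point of the Grassmannian yields a $\CK_2$-gerbe on $S\times X$, trivialized
away from a divisor that is finite over $S$. One would like to take its \emph{residue}, a line bundle on $S$.

\medskip

In \cite{Ga} this is done if $S$ is smooth, if $S$ is Artinian, or if the gerbe lifts to the K-theory spectrum.
The three cases are then combined by means of a lifting theorem for $N\cdot \kappa$, extraction of $N$-th roots,
the Brylinski-Deligne classification, and descent on derived schemes.

\medskip

We construct the residue for every $S$. None of these further steps is then needed, and neither is the condition on $N$.

\begin{thm} \label{t:main}
For $k$ of any characteristic, there is a canonical homomorphism of Picard groupoids
$$\Phi_G:\Maps_{\on{based}}(X\times B_{\Zar}(G),B^2_{\Zar}(\bK_2))\to \on{FactLine}(\Gr_{G,\Ran}),$$
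functorial in $G$, with the following properties.

\smallskip

\noindent{\em(a)} If $X$ is complete, the line bundle underlying $\Phi_G(\kappa)$ is the pullback of a line bundle on $\Bun_G(X)$
canonically attached to $\kappa$.

\smallskip

\noindent{\em(b)} If $\kappa$ lifts to a based map into the $2$-connective cover of K-theory, then $\Phi_G(\kappa)$ is the
determinant of the K-theoretic direct image of the lift.

\smallskip

\noindent{\em(c)} On smooth test schemes, $\Phi_G(\kappa)$ is given by the norm map on Gersten resolutions.
\end{thm}

The precise meaning of (b) and (c) is given in Sect.~\ref{s:compat}. We also explain there why $\Phi_G$ is the functor of \cite{Ga}
whenever the latter is defined.

\sssec{}

The proof rests on one observation. Let $\Xb$ be the smooth completion of $X$.
\'Etale-locally on $S$, an open cover of $S\times \Xb$ can be refined to one in which \emph{all pairwise intersections
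are the same open set}. Consequently, \'etale-locally on $S$, the Zariski cohomology of $S\times \Xb$ with coefficients in
\emph{any} sheaf vanishes above degree $1$.

\medskip

It follows that the sheaves $\CK_i$ with $i\geq 3$ do not obstruct the passage from the K-theory spectrum to $\CK_2$.
So the direct image in K-theory allows us to integrate every $\CK_2$-gerbe on $S\times \Xb$ to a line bundle on $S$.
Factorization is the additivity of this integral.

\ssec{Earlier work}

\sssec{}

The use of the full K-theory spectrum comes from \cite{Ga}, where it is credited to A.~Beilinson. The argument of our
Sect.~\ref{ss:integral} is the one given in \cite[Sects. 3.5--3.6]{Ga} for Artinian $S$, and the appeal to \cite{DS} is also
taken from that paper. What we add is the estimate that makes this argument work for all $S$.

\medskip

For smooth $S$ and the sheaves $\CK_i$, a Zariski-local form of the estimate is recorded as expected in \cite[Remark 3.4.5]{Ga}, with a mention of an
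argument by S.~Bloch and H.~Esnault via a moving lemma. Our version is a relative of the proper base change theorem and of
Gabber's results on henselian pairs \cite{Gab}. We do not claim that vanishing of this kind is new.

\medskip

Over a smooth base, $\CK_2$-gerbes are integrated along curves in \cite[Sect. 2.4]{Ga} and by Aldrovandi and Ramachandran \cite{AR}.
Zhao \cite[Sect. 1.4]{Zh} treats a half-integral variant over a regular base.

\sssec{}

Tao and Zhao \cite{TZ} proved that the functor of \cite{Ga} is an equivalence. Zhao \cite{Zh} later obtained an equivalence between the two
groupoids in all characteristics, by classifying both and matching the answers. So the existence of a functor without the condition on $N$ is known.
The point of this note is that it can be written down directly, with no classification on either side.

\medskip

We do not reprove that the functor is an equivalence, and we do not compare $\Phi_G$ with the equivalence of \cite{Zh}.

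\ssec{Structure of the paper}

Sect.~\ref{s:background} fixes notation and states the results that we quote. The integral is constructed in Sect.~\ref{s:integral},
and the functor $\Phi_G$ in Sect.~\ref{s:functor}. Sect.~\ref{s:compat} compares them with the earlier constructions and is not used in
their definition. The proof of Theorem~\ref{t:main} uses no result of \cite{Ga}, \cite{TZ} or \cite{Zh}.

\section{Background and notation} \label{s:background}

\ssec{Sheaves of spectra}

\sssec{}

All schemes are over $k$. Presheaves are defined on quasi-compact separated schemes, with a bound on cardinality to avoid set-theoretic issues.
The open subsets on which we evaluate them are understood to be quasi-compact.

\medskip

The letter $S$ stands for an affine scheme, not necessarily noetherian, and $p:S\times \Xb\to S$ for the projection. By an \emph{\'etale neighborhood}
of $s\in S$ we mean an affine \'etale $S$-scheme with a point over $s$ that has the same residue field.

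\sssec{} \label{sss:t}

We use the standard t-structure on sheaves of spectra, in the Zariski or the \'etale topology \cite[Sect. 1.3.2]{Lu}.
Write $\upi_m(\CF)$ for the sheaf associated with $Y\mapsto \pi_m\Gamma(Y,\CF)$. These sheaves do not change when a presheaf $\CF$ is sheafified.
We call $\CF$ \emph{$n$-connective} if $\upi_m(\CF)=0$ for $m<n$.

\medskip

A sheaf of abelian groups $A$ is regarded as an object of the heart, so that $\pi_m\Gamma(Y,A)=H^{-m}(Y,A)$.
If $\CF$ is $n$-connective, then
\begin{equation} \label{e:discrete}
\Maps(\CF,A[n])\simeq \Hom(\upi_n(\CF),A).
\end{equation}
In particular, this mapping space is discrete.

\medskip

In the \'etale topology, $\Omega^\infty\Gamma(S,\Gm[1])$ is the Picard groupoid of line bundles on $S$.

\sssec{}

Let $\CF$ be a Zariski sheaf. For a closed subset $Z\subset Y$ with quasi-compact complement, put
$$\Gamma_Z(Y,\CF):=\on{Fib}\bigl(\Gamma(Y,\CF)\to \Gamma(Y-Z,\CF)\bigr).$$
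By the Mayer-Vietoris property, this does not change if $Y$ is replaced by an open neighborhood of $Z$.

\medskip

Suppose that $Y$ is covered by open subsets $Y_1,\dots,Y_r$, all containing an open subset $V$, with $Y_i\cap Y_j=V$ for $i\neq j$.
Mayer-Vietoris and induction on $r$ give
\begin{equation} \label{e:star}
\Gamma(Y,\CF)\simeq \Gamma(Y_1,\CF)\underset{\Gamma(V,\CF)}\times\cdots \underset{\Gamma(V,\CF)}\times \Gamma(Y_r,\CF).
\end{equation}

\ssec{K-theory}

\sssec{}

Let $\CK$ be the non-connective K-theory spectrum of perfect complexes. It is a Zariski sheaf \cite[Theorem 8.1]{TT}.
Let $\CK_{\geq n}$ be its $n$-connective cover as a Zariski sheaf, i.e., the sheafification of $Y\mapsto \tau_{\geq n}\Gamma(Y,\CK)$.
Put $\CK_2:=\upi_2(\CK)$. There is a fiber sequence
\begin{equation} \label{e:Postnikov}
\CK_{\geq 3}\to \CK_{\geq 2}\to \CK_2[2].
\end{equation}

By definition, $\Maps(Y,B^2_{\Zar}(\bK_2))=\Omega^\infty\Gamma(Y,\CK_2[2])$. Points of this space are called $\CK_2$-gerbes on $Y$.

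\sssec{}

The derived direct image along $p$ preserves perfect complexes and commutes with any base change in $S$. It therefore induces a map
$$\tr:\Gamma(S\times \Xb,\CK)\to \Gamma(S,\CK),$$
natural in $S$; see \cite[Sects. 3.16 and 3.18]{TT}. For the construction we need only its effect on $K_1$.

\ssec{Two facts from geometry}

\sssec{} \label{sss:ZMT}

The first is the \'etale-local form of Zariski's main theorem \cite[Tag 02LN]{St}.

\medskip

\emph{Let $D\to S$ be separated and of finite type, and let $z_1,\dots,z_q$ be distinct isolated points of the fiber over $s\in S$.
After base change to an \'etale neighborhood of $s$, there is a decomposition
$$D=D'\sqcup D_1\sqcup\dots\sqcup D_q$$
into open and closed subschemes, where $D_l$ is finite over $S$ and $z_l$ is its only point over $s$.}

\sssec{} \label{sss:DS}

The second is the theorem of Drinfeld and Simpson \cite[Theorem 2]{DS}.

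\medskip

\emph{A $G$-bundle on $S\times \Xb$ becomes Zariski-locally trivial after a surjective \'etale base change in $S$.}

\ssec{The affine Grassmannian}

\sssec{}

An $S$-point of $\Gr_{G,\Ran}$ is a triple $(I,\CP,\alpha)$. Here $I$ is a finite non-empty set of maps $S\to X$, with $Z_I\subset S\times X$
the union of their graphs; $\CP$ is a $G$-bundle on $S\times X$; and $\alpha$ is a trivialization of $\CP$ on the complement of $Z_I$.

\medskip

The subset $Z_I$ is closed in $S\times \Xb$, and its complement there is quasi-compact.

\sssec{} \label{sss:fact}

Call a partition $I=\bigsqcup_{a\in A}I_a$ \emph{disjoint} if the subsets $Z_{I_a}$ are pairwise disjoint. For such a partition put
$$Y_a:=(S\times X)-\bigcup_{b\neq a}Z_{I_b}.$$
Gluing identifies triples $(I,\CP,\alpha)$ with families of triples $(I_a,\CP_a,\alpha_a)$, by the rule that $(\CP,\alpha)$
and $(\CP_a,\alpha_a)$ agree on $Y_a$.

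\medskip

A \emph{factorizable line bundle} assigns to each triple a line bundle $\CL_{I,\CP,\alpha}$ on $S$, and to each disjoint partition an isomorphism
\begin{equation} \label{e:fact}
\CL_{I,\CP,\alpha}\simeq \bigotimes_{a\in A}\CL_{I_a,\CP_a,\alpha_a}.
\end{equation}
These data must be compatible with base change in $S$ and with refinement of partitions. Factorizable line bundles form the Picard groupoid
$\on{FactLine}(\Gr_{G,\Ran})$.

\section{Integration over an arbitrary base} \label{s:integral}

\ssec{Construction of the integral} \label{ss:integral}

\sssec{}

For a Zariski sheaf of spectra $\CF$, let $p_*\CF$ denote the \emph{\'etale} sheafification of the presheaf
$$S\mapsto \Gamma(S\times \Xb,\CF)$$
on affine schemes. Only the base is localized in the \'etale topology: the cohomology of $S\times \Xb$ is still Zariski cohomology.
The functor $p_*$ preserves fiber sequences.

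\medskip

The following estimate is proved in Sect.~\ref{ss:estimate}.

\begin{prop} \label{p:estimate}
If $\CF$ is $n$-connective, then $p_*\CF$ is $(n-1)$-connective.
\end{prop}

\sssec{}

Apply $p_*$ to \eqref{e:Postnikov}. By the proposition, $p_*\CK_{\geq 2}$ and $p_*\CK_2[2]$ are $1$-connective, and $p_*\CK_{\geq 3}$
is $2$-connective. The long exact sequence of homotopy sheaves therefore gives an isomorphism
\begin{equation} \label{e:pi1}
\upi_1(p_*\CK_{\geq 2})\overset{\sim}\to \upi_1(p_*\CK_2[2]).
\end{equation}

The homomorphisms
\begin{equation} \label{e:dettr}
\pi_1\Gamma(S\times \Xb,\CK_{\geq 2})\to K_1(S\times \Xb)\overset{\tr}\to K_1(S)\overset{\det}\to \CO(S)^\times
\end{equation}
are natural in $S$, so they define a map from the left-hand side of \eqref{e:pi1} to $\Gm$. We obtain
$$\Nm:\upi_1(p_*\CK_2[2])\to \Gm.$$
By \eqref{e:discrete}, $\Nm$ is the same thing as a map $p_*\CK_2[2]\to \Gm[1]$. This proves:

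\begin{thm} \label{t:integral}
There is a unique map of \'etale sheaves of spectra
$$\textstyle\int:p_*\CK_2[2]\to \Gm[1]$$
whose composition with $p_*\CK_{\geq 2}\to p_*\CK_2[2]$ induces \eqref{e:dettr} on $\upi_1$.
\end{thm}

Thus a $\CK_2$-gerbe $c$ on $S\times \Xb$ has an integral $\int c$, which is a line bundle on $S$. The integral commutes with base change
and takes sums to tensor products.

\begin{rem}
Concretely, $c$ becomes trivial on an \'etale cover of $S$. The isomorphism classes of its trivializations sheafify to a torsor under
the \'etale sheaf associated with $S\mapsto H^1(S\times \Xb,\CK_2)$. The line bundle $\int c$ is the push-out of this torsor along $\Nm$.
\end{rem}

\sssec{}

Let $Z\subset S\times X$ be closed in $S\times \Xb$, with quasi-compact complement. We define the \emph{residue} $\Res_Z$ as the composition
\begin{multline*}
\Gamma_Z(S\times X,\CK_2[2])\simeq \Gamma_Z(S\times \Xb,\CK_2[2])\to \\
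\to \Gamma(S\times \Xb,\CK_2[2])\overset{\int}\longrightarrow \Gamma(S,\Gm[1]).
\end{multline*}
It is compatible with base change in $S$ and with enlarging $Z$. This is the map sought in \cite[Sect. 2.2]{Ga}.

\ssec{Proof of Proposition \ref{p:estimate}} \label{ss:estimate}

For $s\in S$, write $\Xb_s$ for the fiber of $p$. It is an irreducible curve, since $k$ is algebraically closed.

\begin{lem} \label{l:cover}
Let $W_1,\dots,W_r$ be open subsets of $S\times \Xb$ that cover $\Xb_s$. Let $V\subset \bigcap_i W_i$ be an open subset that meets $\Xb_s$.
After base change to an \'etale neighborhood of $s$, there is an open cover $Y_1,\dots,Y_r$ of $S\times \Xb$ such that
$$V\subset Y_i\subset W_i, \qquad Y_i\cap Y_j=V \ \text{ for } i\neq j.$$
\end{lem}

\begin{proof}
Let $D$ be the complement of $V$, with its reduced structure. It is proper over $S$. Its fiber over $s$ is a proper closed subset of an irreducible curve,
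and so is a finite discrete set $\{z_1,\dots,z_q\}$. By Sect.~\ref{sss:ZMT} we may assume that $D=D'\sqcup D_1\sqcup\dots\sqcup D_q$, with all pieces closed,
where $z_l$ is the only point of $D_l$ over $s$. Then $D'$ has no point over $s$.

\medskip

For each $l$ choose $i(l)$ with $z_l\in W_{i(l)}$. The closed subsets $D'$ and $D_l-W_{i(l)}$ do not meet $\Xb_s$. Since $p$ is proper,
they become empty after we shrink $S$ around $s$. Now put
$$Y_i:=V\cup \bigcup_{i(l)=i}D_l.$$
This set is quasi-compact, and it is open because its complement is the union of the remaining $D_l$. The required properties hold by construction.
\end{proof}

\sssec{}

We now prove the proposition. After shifting $\CF$, it suffices to show that $\upi_0(\CF)=\upi_1(\CF)=0$ implies $\upi_0(p_*\CF)=0$.
So let $a$ be a point of $\Omega^\infty\Gamma(S\times \Xb,\CF)$, and let $s\in S$. We must connect $a$ to $0$ over an \'etale neighborhood of $s$.

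\medskip

Since $\upi_0(\CF)=0$, the fiber $\Xb_s$ is covered by finitely many open subsets $W_i\subset S\times \Xb$ on which there are paths $h_i$
from $a|_{W_i}$ to $0$. Discard those that miss the fiber. Then every $W_i$ contains the generic point $\eta$ of $\Xb_s$.

\medskip

On $W_i\cap W_1$, the paths $h_i$ and $h_1$ differ by a loop. Since $\upi_1(\CF)=0$, this loop is contractible near $\eta$.
Hence there are an open neighborhood $V\subset \bigcap_i W_i$ of $\eta$ and homotopies
$$h_i|_V\simeq h_1|_V, \qquad i=1,\dots,r.$$

Pass to an \'etale neighborhood of $s$ and a cover $Y_1,\dots,Y_r$ as in Lemma~\ref{l:cover}. By \eqref{e:star}, a path from $a$ to $0$ consists of
a path on each $Y_i$, a path on $V$, and for each $i$ a homotopy between the two resulting paths on $V$. There are no further conditions.
The paths $h_i|_{Y_i}$ and $h_1|_V$, with the above homotopies, are such a datum. \qed

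\begin{rem}
Lemma~\ref{l:cover} fails if one only allows Zariski neighborhoods of $s$. Take $S=\Spec k[t]$, $s=0$, $\Xb=\mathbb P^1$, and let $V$ be the complement of
the curve $x^2-x=t$. This curve meets $\Xb_s$ in two points; let $W_1$ and $W_2$ be their respective complements. The curve stays irreducible
when $S$ is shrunk, so the required cover does not exist.
\end{rem}

\section{Construction of the functor} \label{s:functor}

\ssec{The line bundle}

\sssec{} \label{sss:Zar}

Let $(I,\CP,\alpha)$ be an $S$-point of $\Gr_{G,\Ran}$. Using $\alpha$, glue $\CP$ to the trivial bundle on $(S\times \Xb)-Z_I$.
Applying Sect.~\ref{sss:DS} to the resulting bundle on $S\times \Xb$, we see that $\CP$ becomes Zariski-locally trivial on an \'etale cover of $S$.

\medskip

In other words, the triples with $\CP$ Zariski-locally trivial form a sub-presheaf of $\Gr_{G,\Ran}$ with the same \'etale sheafification.
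Line bundles and their isomorphisms satisfy \'etale descent. It is therefore enough to construct $\CL_{I,\CP,\alpha}$ and \eqref{e:fact}
for such triples. Note that in Sect.~\ref{sss:fact}, $\CP$ is Zariski-locally trivial if and only if all the $\CP_a$ are.

\sssec{}

Such a triple, together with the projection to $X$, defines a map of pairs
$$\bigl(S\times X,\ (S\times X)-Z_I\bigr)\to \bigl(X\times B_{\Zar}(G),\ X\times \on{pt}\bigr).$$
Pulling back a based map $\kappa$, we get
$$c_\kappa(\CP,\alpha)\in \Omega^\infty\Gamma_{Z_I}(S\times X,\CK_2[2]).$$
We set
$$\CL_{I,\CP,\alpha}:=\Res_{Z_I}\bigl(c_\kappa(\CP,\alpha)\bigr).$$

Both steps commute with base change in $S$, so this defines a line bundle on $\Gr_{G,\Ran}$.

\ssec{The factorization structure}

\sssec{}

Take a disjoint partition as in Sect.~\ref{sss:fact}. The $Y_a$ cover $S\times X$, and any two of them intersect in the complement of $Z_I$.
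By \eqref{e:star}, restriction is an equivalence
$$\rho:\Gamma_{Z_I}(S\times X,\CK_2[2])\overset{\sim}\to \prod_{a\in A}\Gamma_{Z_{I_a}}(Y_a,\CK_2[2]).$$

Regard each $c_\kappa(\CP_b,\alpha_b)$ as having support in $Z_I$. Its restriction to $Y_a$ is canonically zero for $a\neq b$, because $Y_a$ misses $Z_{I_b}$.
For $a=b$ it is the restriction of $c_\kappa(\CP,\alpha)$, because the two trivialized bundles agree on $Y_b$.
Since $\rho$ is an equivalence, these identifications lift, uniquely up to a contractible choice, to
\begin{equation} \label{e:sum}
c_\kappa(\CP,\alpha)\simeq \sum_{b\in A}c_\kappa(\CP_b,\alpha_b).
\end{equation}

The residue is a map of spectra and is compatible with enlarging the support. Applying it to \eqref{e:sum}, we obtain the isomorphism \eqref{e:fact}.

\sssec{}

The identification \eqref{e:sum} is natural in $S$ and uses no ordering of $A$.

\medskip

Suppose that the partition is refined. We can apply \eqref{e:sum} to the finer partition at once, or in two steps. On each open subset attached to the
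finer partition, both procedures give the identification that comes from the agreement of the trivialized bundles there. They are therefore homotopic,
since the map $\rho$ for the finer partition is an equivalence. Hence the isomorphisms \eqref{e:fact} are compatible with refinement.

\medskip

We denote the resulting factorizable line bundle by $\Phi_G(\kappa)$.

\sssec{}

Pullback of $\kappa$, restriction to open subsets and the residue are all maps of infinite loop spaces. So $\Phi_G$ is a homomorphism of Picard groupoids.

\medskip

For a homomorphism $G'\to G$, evaluating the pullback of $\kappa$ on a $G'$-bundle is the same as evaluating $\kappa$ on the induced $G$-bundle.
This gives the functoriality in $G$.

\sssec{}

Let $X=\Xb$. A Zariski-locally trivial $G$-bundle $\CP$ on $S\times X$ gives a $\CK_2$-gerbe $\kappa(\CP)$, and hence a line bundle $\int\kappa(\CP)$ on $S$.
By Sect.~\ref{sss:DS} and \'etale descent, this rule defines a line bundle on $\Bun_G(X)$. Its pullback to $\Gr_{G,\Ran}$ is $\Phi_G(\kappa)$, by the definition
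of the residue.

\medskip

This completes the construction of $\Phi_G$ and proves Theorem~\ref{t:main}(a).

\section{Compatibility with earlier constructions} \label{s:compat}

Each recipe below is another way to integrate gerbes, and it yields line bundles and factorization isomorphisms by the procedure of Sect.~\ref{s:functor}.
To prove parts (b) and (c) of Theorem~\ref{t:main}, it is thus enough to identify the integrals as maps of sheaves of spectra.

\ssec{Gerbes that lift to the K-theory spectrum}

\sssec{}

Let $\CK^{\on{et}}$ be the \'etale sheafification of $\CK$ on affine schemes. The determinant identifies $\upi_1(\CK^{\on{et}})$ with $\Gm$.
The map $\tr$ induces $p_*\CK_{\geq 2}\to \CK^{\on{et}}$. Its source is $1$-connective, so it lifts uniquely to $\tau_{\geq 1}\CK^{\on{et}}$.
The \emph{determinant of the direct image} is the composition
\begin{equation} \label{e:det}
p_*\CK_{\geq 2}\to \tau_{\geq 1}\CK^{\on{et}}\to \Gm[1].
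\end{equation}

\begin{prop} \label{p:lift}
The map \eqref{e:det} is canonically homotopic to the composition of $\int$ with $p_*\CK_{\geq 2}\to p_*\CK_2[2]$.
\end{prop}

\begin{proof}
Both maps induce \eqref{e:dettr} on $\upi_1$. Now apply \eqref{e:discrete}.
\end{proof}

This proves Theorem~\ref{t:main}(b).

\sssec{} \label{sss:fat}

The trace of \cite[Sect. 3.2]{Ga} is defined by the same three steps as \eqref{e:det}: take the direct image, lift to the $1$-connective cover, and project to $\Gm[1]$.
Its source is connective, so the lift is unique. It is therefore the restriction of \eqref{e:det} to classes with support.

\medskip

For Artinian $S$, the residue and the integral of \cite[Sects. 3.5--3.6]{Ga} are defined as the unique extensions of the corresponding traces from $\CK_{\geq 2}$ to $\CK_2[2]$.
By Proposition~\ref{p:lift}, they agree with ours.

\ssec{Smooth test schemes}

\sssec{}

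Let $Y$ be smooth over a field, and let $Y^{(i)}$ be its set of points of codimension $i$.
By \cite[Sect. 7.5]{Qu}, the sheaf $\CK_2$ on $Y$ has a flasque resolution, the Gersten resolution, with global sections
$$C(Y):=\Bigl(\bigoplus_{y\in Y^{(0)}}K_2(k(y))\to \bigoplus_{y\in Y^{(1)}}k(y)^\times\to \bigoplus_{y\in Y^{(2)}}\BZ\Bigr).$$

Its differentials are the boundary maps of the localization sequences in K-theory, after d\'evissage. There is one universal choice of sign in identifying the boundary map of
a fiber sequence with the connecting map of complexes. We fix it so that the connecting map from $H^0$ to $H^1$ with supports is induced by the first differential.

\sssec{}

Let $S$ be smooth over $k$. Proper push-forward is a map of complexes
$$C(S\times \Xb)[1]\to \Bigl(\bigoplus_{s\in S^{(0)}}k(s)^\times\to \bigoplus_{s\in S^{(1)}}\BZ\Bigr),$$
compatible with \'etale base change \cite[Propositions 4.1 and 4.6]{Ro}. In the first term it is the field norm on divisors that dominate a component of $S$,
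and is trivial on the other divisors. In the second term it is the push-forward of cycles.

\medskip

The target sheafifies to a resolution of $\Gm$. We thus get, on the small \'etale site of $S$, a map
$$\textstyle\int^{\on{Ger}}:p_*\CK_2[2]\to \Gm[1].$$
This is the integral of \cite[Sect. 2.4]{Ga}. On classes supported on $Z_I$ it is the residue of \cite[Sect. 2.3]{Ga}.

\begin{prop} \label{p:Gersten}
On the small \'etale site of a smooth affine scheme, the maps $\int^{\on{Ger}}$ and $\int$ are canonically homotopic.
\end{prop}

\begin{proof}
By Proposition~\ref{p:estimate} and \eqref{e:discrete}, it suffices to compare the two induced homomorphisms
$$H^1(S\times \Xb,\CK_2)\to \CO(S)^\times$$
for $S$ smooth and connected. Let $L$ be the function field of $S$. Both homomorphisms commute with restriction to $\Spec L$, and $\CO(S)^\times$ embeds in $L^\times$.
So we may work with the curve $\Xb_L$.

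\medskip

The group $H^1(\Xb_L,\CK_2)$ is generated by the classes $[u]$, where $y$ is a closed point of $\Xb_L$ and $u\in k(y)^\times$.
We have to show that $\Nm([u])=N_{k(y)/L}(u)$.

\medskip

Choose an element $b$ of $K_2$ of the function field of $\Xb_L$ whose boundary at $y$ is $u$; the symbol of a uniformizer and a lift of $u^{\pm 1}$ will do.
It comes from $K_2(W-y)$ for some open neighborhood $W$ of $y$. Since $\CK_{\geq 2}$ is the sheafification of the objectwise $2$-connective cover,
$b$ lifts to an element $b'\in \pi_2\Gamma(W-y,\CK_{\geq 2})$.

\medskip

For any Zariski sheaf $\CF$ there is a homomorphism, natural in $\CF$,
$$\delta:\pi_2\Gamma(W-y,\CF)\to \pi_1\Gamma_y(W,\CF)\simeq \pi_1\Gamma_y(\Xb_L,\CF)\to \pi_1\Gamma(\Xb_L,\CF).$$
Consider $\delta(b')\in \pi_1\Gamma(\Xb_L,\CK_{\geq 2})$ and the maps $\CK_2[2]\leftarrow \CK_{\geq 2}\to \CK$.

\medskip

The image of $\delta(b')$ in $H^1(\Xb_L,\CK_2)$ is $[u]$, as one reads off from the Gersten resolution. Its image in $K_1(\Xb_L)$ is the direct image of
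$u\in K_1(k(y))$ under $y\hookrightarrow \Xb_L$, because the Gersten differential is the boundary map in K-theory.
By the definition of $\Nm$, it follows that $\Nm([u])$ is the determinant of multiplication by $u$ on the $L$-vector space $k(y)$. This is $N_{k(y)/L}(u)$.
\end{proof}

This proves Theorem~\ref{t:main}(c), and with it the whole theorem.

\ssec{Identification with Gaitsgory's functor}

Assume that $\on{char}(k)$ does not divide $N$. We go through the definition of the functor in \cite{Ga}, taking for granted the statements on which that definition rests.
Nothing above depends on this subsection.

\sssec{}

Suppose first that $\kappa$ is pulled back from $B_{\Zar}(G)$. Then \cite[Sect. 4.1]{Ga} starts from the line bundle on $\Bun_G(\Xb)$ that is given on smooth charts
by $\int^{\on{Ger}}$. Its pullback to the Grassmannian receives the unique factorization structure that extends the one on Artinian test schemes.
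By Proposition~\ref{p:Gersten} and Sect.~\ref{sss:fat}, $\Phi_G(\kappa)$ fits this description.

\sssec{}

If $G$ is a torus and $\kappa$ is arbitrary, \cite[Sect. 5.3]{Ga} specifies the factorizable line bundle by its values on smooth schemes, where it is given by $\int^{\on{Ger}}$.
So Proposition~\ref{p:Gersten} applies again. The two identifications agree when both are defined, since they agree on smooth schemes.

\medskip

Finally, \cite[Sect. 5.2]{Ga} assembles the general case from these two. It uses additivity in $\kappa$, functoriality in $G$, and descent along
$\Gr_{\widetilde G,\Ran}\to \Gr_{G,\Ran}$ for a central extension $\widetilde G$ of $G$ by a torus. Since $\Phi_G$ is additive and functorial in $G$, the outcome is $\Phi_G$.

\end{document}
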